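\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bin}{\operatorname{Bin}}

\begin{document}

\title[The Sharp Threshold for Friends-and-Strangers Graphs]{The Sharp Connectivity Threshold for Random Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent, with $p\le q$. Baldissera, Dias do Couto, Griffiths, and Moreira, and independently Krishnan, showed that the friends-and-strangers graph $\FS(X,Y)$ becomes connected when $pq$ has order $n^{-1}\log n$. We prove that for every $q$ there is a sharp threshold at
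\[
p=\frac{\log n}{n}\max\Bigl\{1,\frac{2}{\log(1/(1-q))}\Bigr\}.
\]
For $p=q$ the threshold is $\sqrt{2\log n/n}$. In this case we also find the limit law in the critical window and prove a hitting time theorem: when the two graphs grow together, $\FS(X,Y)$ becomes connected at the very step at which it loses its last isolated vertex. Along the way we determine the sharp threshold for packing two random graphs, answering the graph case of a question of Bollob\'as, Janson, and Scott.
\end{abstract}

\maketitle

\section{Introduction}
The following family of puzzles is due to Defant and Kravitz \cite{DK}.

\begin{definition}
Let $X$ and $Y$ be graphs on $[n]$. The vertices of $X$ are \emph{positions}, the vertices of $Y$ are \emph{people}, and adjacent people are \emph{friends}. A \emph{placement} is a bijection $\sigma:V(X)\to V(Y)$. A \emph{friendly swap} exchanges two friends who stand on adjacent positions. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the placements as its vertices, and its edges join placements that differ by a friendly swap.
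\end{definition}

We have $\FS(X,Y)\cong\FS(Y,X)$, so we take $X$ to be the sparser graph. There are two evident obstructions to connectivity. First, $X$ may be disconnected. Second, $\FS(X,Y)$ may have an isolated vertex, that is, a placement sending no edge of $X$ to an edge of $Y$. Such a placement is a \emph{packing} of $X$ and $Y$. We show that for random graphs these two obstructions determine the threshold.

\subsection{Previous Probabilistic Results}
Let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent. For $p=q$, Alon, Defant, and Kravitz \cite{ADK} located the connectivity threshold at $n^{-1/2+o(1)}$, and Wang and Chen \cite{WC} extended this to a range of unequal probabilities. Milojevi\'c \cite{Mil} showed that isolated vertices persist up to $p=q=\Omega(\sqrt{\log n/n})$. Bollob\'as, Janson, and Scott \cite{BJS} had found the packing threshold to within a constant factor. They asked whether it is sharp when $p=q$ and, if so, what the constant is. The best result on connectivity comes from two concurrent papers.

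\begin{theorem}[Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM}; Krishnan \cite{Kri}]\label{thm:old}
There are constants $c,C>0$ such that, with high probability, $\FS(X,Y)$ is disconnected if $pq\le c\log n/n$ and connected if $pq\ge C\log n/n$.
\end{theorem}

\subsection{Heuristic Argument}
Write $N=\binom n2$ and $\ell(q)=\log(1/(1-q))$, with $\ell(1)=\infty$. If $X$ has about $Np$ edges, then the expected number of packings is about $n!\,(1-q)^{Np}$. This suggests that packings disappear when $np\,\ell(q)=2\log n$. On the other hand, $X$ becomes connected when $np=\log n$. The later of these two events should occur at
\[
p^*(q)=\frac{\log n}{n}\max\Bigl\{1,\frac2{\ell(q)}\Bigr\}.
\]
Two values of $q$ are special. Let $q_1=0.7968\ldots$ be the positive root of $\ell(q)=2q$, and let $q_2=1-e^{-2}=0.8646\ldots$. Above $q_2$, the connectivity of $X$ is the later event. Above $q_1$, one expects packings to come in clusters: about $n^2e^{-2npq}$ transpositions turn a given packing into another one, and at the packing threshold this number is large when $q>q_1$.

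\subsection{Main Results}
Our main theorem confirms the prediction for all $p$ and $q$.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. Let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent, where $0<p\le q\le1$. With high probability, $\FS(X,Y)$ is disconnected if $p\le(1-\varepsilon)p^*(q)$ and connected if $p\ge(1+\varepsilon)p^*(q)$.
\end{theorem}

Thus, when $q=o(1)$, the constants in Theorem~\ref{thm:old} can be taken to be $2-\varepsilon$ and $2+\varepsilon$. We can also identify the exact step at which connectivity appears. A \emph{random graph process} adds the edges of $K_n$ one at a time in a uniformly random order.

\begin{theorem}\label{thm:hit}
Let $(X_m)$ and $(Y_M)$ be independent random graph processes on $[n]$, and fix $\varepsilon>0$. Each of the following holds with high probability.
\begin{enumerate}
\item[(a)] For all $m$, the graph $\FS(X_m,Y_m)$ is connected if and only if it has no isolated vertex.
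\item[(b)] Given $M=M(n)\le(q_1-\varepsilon)N$, for all $m\le M$ the graph $\FS(X_m,Y_M)$ is connected if and only if it has no isolated vertex.
\item[(c)] Given $M=M(n)\ge(q_2+\varepsilon)N$, for all $m$ the graph $\FS(X_m,Y_M)$ is connected if and only if $X_m$ is connected.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:window}
Let $p_c\sim\sqrt{2\log n/n}$ be the positive solution of $Np_c^2(1+p_c)=\log n!$, and fix $x\in\mathbb R$. If $X,Y\sim\G(n,p_c+x\sqrt{p_c}/n)$ are independent, then the probability that $\FS(X,Y)$ is connected tends to $\Phi(x)$, where $\Phi$ is the standard normal distribution function.
\end{corollary}

The lower bound in Theorem~\ref{thm:main} rests on the next theorem. It shows that for graphs the constant asked for in \cite{BJS} is $\sqrt2$.

\begin{theorem}\label{thm:pack}
Fix $\varepsilon,\delta>0$. Let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent, where $p\le q\le1-\delta$. With high probability, $X$ and $Y$ have a packing if $np\,\ell(q)\le(2-\varepsilon)\log n$ and have none if $np\,\ell(q)\ge(2+\varepsilon)\log n$.
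\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} has no excluded range, but Theorem~\ref{thm:hit} does. We do not prove a hitting time result when the limit of $M/N$ lies in $[q_1,q_2]$. We expect that there too, connectivity appears as soon as both obstructions are gone.
\end{remark}

\begin{remark}
The upper bound has two steps. Section~\ref{sec:engines} shows that if even one person can walk into a large, well-connected set of positions occupied by their friends, then the placement lies in a single distinguished component. Section~\ref{sec:ignition} uses Finner's inequality to show that the probability that nobody can do so is hardly larger than the probability of being a packing. For the lower bound, Section~\ref{sec:packing} expresses the second moment of the number of packings exactly in terms of the numbers of unlabeled graphs.

Several ingredients come from earlier work. Wilson's theorem is applied inside friendship neighborhoods in \cite{ADK,Ban}, and expansion of these neighborhoods is used in \cite{BDGM,Kri}. The idea of letting a center deliver helpers to the people who must move is from \cite{Kri}. Lemma~\ref{lem:exchange} is a pebble motion argument in the style of \cite{KMS}, and Lemma~\ref{lem:spread} adapts the vertex-by-vertex induction of \cite{DK}. Taking the second moment with a fixed number of edges follows Riordan \cite{Rio}, and related trace computations for correlated random graphs appear in \cite{WXY}.
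\end{remark}

\section{Preliminaries}\label{sec:prelim}
We write $N_G(v)$ and $N_G[v]$ for open and closed neighborhoods, $(a)_k$ for the falling factorial, and $\G_{n,m}$ for the uniform random graph with $m$ edges. We take $n$ to be large and pass to subsequences when splitting into cases. Chernoff bounds and the connectivity threshold of random graphs are used freely \cite{Bol}. We also need four published results.

\begin{theorem}[Wilson \cite{Wil}, special case]\label{thm:wilson}
If $G$ is $3$-connected and not bipartite, and $H$ is a graph of the same order with a vertex adjacent to all others, then $\FS(G,H)$ is connected.
\end{theorem}

\begin{theorem}[Finner \cite{Fin}, special case]\label{thm:finner}
Let $\nu$ be a product probability measure on finitely many coordinates. If each coordinate affects at most two of the events $E_1,\dots,E_n$, then $\nu(\bigcap_iE_i)\le\prod_i\nu(E_i)^{1/2}$.
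\end{theorem}

\begin{theorem}[Wright \cite{Wri}]\label{thm:wright}
Let $g_k$ be the number of unlabeled graphs with $n$ vertices and $k$ edges. If $\min\{k,N-k\}/n-\frac12\log n\to\infty$, then $g_k=(1+o(1))\binom Nk/n!$.
\end{theorem}

\begin{theorem}[Riordan {\cite[Theorem 2.1]{Rio}}; see also {\cite[Theorem 1.1]{PP}}]\label{thm:riordan}
Let $H$ have $n$ vertices, at least $n$ edges, and maximum degree $\Delta$. Let $\gamma(H)$ be the maximum of $e(F)/(v(F)-2)$ over subgraphs $F$ with at least three vertices. If $\rho$ is bounded away from $0$ and $1$ and $n\rho^{\gamma(H)}\Delta^{-4}\to\infty$, then $\G(n,\rho)$ contains a copy of $H$ with high probability.
\end{theorem}

The next lemma lets us move between the two random models.

\begin{lemma}\label{lem:transfer}
Let $B$ contain each element of a finite set $\Omega$ independently with probability $k/|\Omega|$, where $k$ is an integer. Let $B_j$ be a uniform $j$-subset of $\Omega$. For every family $\mathcal E$ we have $\PP(B_k\in\mathcal E)\le(|\Omega|+1)\PP(B\in\mathcal E)$. If $\mathcal E$ is decreasing and $j\ge k$, then $\PP(B_j\in\mathcal E)\le2\PP(B\in\mathcal E)$.
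\end{lemma}
\begin{proof}
The integer $k$ is both a mode and a median of $|B|$.
\end{proof}

For independent $X\sim\G_{n,m}$ and $Y\sim\G_{n,M}$, we write $p=m/N$, $q=M/N$, and $\lambda=npq$. The probability that a given placement is a packing, and the expected number of packings, are
\begin{equation}\label{eq:f}
f=\frac{\binom{N-m}{M}}{\binom NM}=\prod_{i=0}^{m-1}\Bigl(1-\frac M{N-i}\Bigr),\qquad \mu=\mu(m,M)=n!\,f .
\end{equation}
Both are symmetric in $m$ and $M$. If $p=o(1)$ and $q$ is bounded away from $1$, then
\begin{equation}\label{eq:mu}
\log\mu=(1+o(1))\,n\log n-(1+o(1))\,\frac n2\cdot np\,\ell(q).
\end{equation}
Call $(m,M)$ \emph{near-critical} if $m\le M\le0.9N$ and $1.99\log n\le np\,\ell(q)\le3\log n$. In that case
\begin{equation}\label{eq:range}
0.76\log n\le\lambda\le3\log n,\qquad p\le\sqrt{\lambda/n}\le q,\qquad \lambda\ge1.97\log n\ \text{ if }q\le0.01 .
\end{equation}
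For near-critical $(m,M)$ we set
\[
s=\min\{nq,\,n/100\}\ge\sqrt n,\qquad t=\lceil s(\log n)^{-1/4}\rceil .
\]

A graph is \emph{sturdy} if it is $7$-connected and is not bipartite after the deletion of any four vertices. A \emph{hub} is a set $U$ of positions such that $X[U]$ is sturdy and $0.9s\le|U|\le0.95s$. A \emph{$t$-hole} is a pair of disjoint $t$-sets with no edge between them. We find sturdy graphs by a standard pruning argument.

\begin{lemma}\label{lem:sturdy}
If $G$ has $w\ge30t$ vertices and no $t$-hole, then it has a sturdy induced subgraph on more than $w-t$ vertices.
\end{lemma}
\begin{proof}
Write $\partial B$ for the external neighborhood of $B$. Choose a largest set $B$, possibly empty, with $|B|\le2t$ and $|\partial B|\le7|B|$. At least $w-16t\ge t$ vertices lie outside $B\cup\partial B$, so $|B|<t$. Let $U=V(G)\setminus B$.

Suppose that $G[U]-Z$ is disconnected for some $|Z|\le6$. Split it into two nonempty parts with no edge between them. The smaller part $B_1$ has fewer than $t$ vertices, and $\partial(B\cup B_1)\subseteq\partial B\cup Z$. This contradicts the choice of $B$. Finally, if deleting four vertices made $G[U]$ bipartite, then $G$ would have an independent set of size $2t$, and hence a $t$-hole.
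\end{proof}

In the near-critical range, $ps\ge\lambda/100$ and $nq\le100s$. So for $w\le2nq$ and $\tilde p=(1+o(1))p$,
\begin{equation}\label{eq:hole}
\PP(\G(w,\tilde p)\text{ has a $t$-hole})\le3^we^{-\tilde pt^2}=e^{-\omega(s)} .
\end{equation}

\begin{definition}
The pair $(X,Y)$ is \emph{typical} if the following hold.
\begin{enumerate}
\item[(T1)] In each of $X$ and $Y$, for every set $U$ of at least $0.9s$ vertices, at most $0.4s$ vertices outside $U$ have fewer than $7$ neighbors in $U$.
\item[(T2)] Every set of at least $n/2$ positions contains a hub.
\item[(T3)] $|N_Y(b)\setminus N_Y[c]|\ge0.9s$ for all distinct people $b,c$.
\item[(T4)] For every set $T$ of at most $3s$ people, $Y-T$ has a vertex of degree at least $0.95s$.
\end{enumerate}
\end{definition}

For fixed $s$, adding edges to $X$ preserves typicality.

\begin{lemma}\label{lem:typical}
If $(m,M)$ is near-critical, then $(X,Y)$ is typical with high probability.
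\end{lemma}
\begin{proof}
Property (T1) is increasing, so by Lemma~\ref{lem:transfer} it is enough to check it in $\G(n,p)$. Let $u=\lceil0.9s\rceil$ and $v=\lceil0.4s\rceil$. Since $up\to\infty$, we have $\PP(\Bin(u,p)\le6)\le e^{-(1-o(1))up}$. Hence (T1) fails with probability at most
\[
\binom nu\binom nv e^{-(0.36-o(1))ps^2}.
\]
If $q\le0.01$, then $ps\ge1.97\log n$ and $n/s\le\sqrt{n/\lambda}$, so this is at most $\exp((0.65-0.70+o(1))s\log n)$. If $q>0.01$, it is at most $4^ne^{-\Omega(n\log n)}$.

For (T2), let $w=\lfloor0.95s\rfloor$. By \eqref{eq:hole}, Lemma~\ref{lem:transfer}, and Markov's inequality, with high probability the proportion of $w$-sets of positions containing a $t$-hole is less than $3^{-w}$. A set of at least $n/2$ positions contains at least a $3^{-w}$ proportion of all $w$-sets. So it contains one with no $t$-hole, and Lemma~\ref{lem:sturdy} gives a hub.

Since $(n-2)q(1-q)\ge0.98s$ and $s\ge\sqrt n$, Chernoff bounds and Lemma~\ref{lem:transfer} give (T3) and also $\Delta(Y)\le1.01nq$. If $|T|=xn$ with $x\le0.03$, then $Y-T$ has average degree at least $nq(1-2.02x-o(1))/(1-x)\ge0.96nq$. This gives (T4).
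\end{proof}

\section{Engines}\label{sec:engines}
This section is deterministic. We assume that $(X,Y)$ is typical and that $100\le s\le n/100$. Positions carry primes.

\begin{definition}
A person $c$ standing at $c'$ is \emph{lit} in $\sigma$ if the set $W=\sigma^{-1}(N_Y(c))$ contains a hub that is joined to $c'$ by a path in $X[W\cup\{c'\}]$. A placement is \emph{lit} if somebody is lit in it. An \emph{engine} is a bijection $\rho:U\to S$, where $U$ is a hub and $S$ is a set of people with $c\in S\subseteq N_Y[c]$ for some $c$.
\end{definition}

Being lit is preserved when edges are added to $X$ or $Y$. A lit person can walk along the path until first entering the hub. Thus every lit placement is connected in $\FS(X,Y)$ to a placement that extends an engine.

Fix an engine $\rho:U\to S$ with center $c$. Let $R$ be the set of positions outside $U$ with at least $7$ neighbors in $U$. By (T1), at most $0.4s$ positions lie outside $U\cup R$.

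\begin{lemma}\label{lem:exchange}
If $\sigma$ extends $\rho$ and $u',v'\in R$ are distinct, then $\sigma$ and $\sigma\circ(u'\,v')$ lie in the same component of $\FS(X,Y)$.
\end{lemma}
\begin{proof}
Let $u=\sigma(u')$ and $v=\sigma(v')$. By (T3), each of them has at least $0.9s$ friends outside $S$. By (T1), at most $0.4s$ people outside $S$ have no friend in $S$, and at most $0.4s$ people outside $S$ stand outside $R$. We can therefore choose distinct helpers $h_u,h_v\notin S\cup\{u,v\}$, friends of $u$ and $v$ respectively, each of whom stands in $R$ and has a friend in $S$.

Call $u,v,h_u,h_v$ the \emph{guests}, and let $U^+$ consist of $U$ and their four positions. Adding a vertex with $7$ neighbors preserves $7$-connectivity, so $X[U^+]$ is $7$-connected. All our swaps take place in $U^+$. Wherever the guests stand, the other positions of $U^+$ are occupied by $S$ and induce a $3$-connected graph that is not bipartite. By Theorem~\ref{thm:wilson}, we may rearrange $S$ at will without disturbing the guests.

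We claim that any guest can be moved to any position of $U^+$ not held by a guest, with the other three guests ending where they began. Choose a path to the target that avoids the other three guests. To move a helper one step along the path, rearrange $S$ so that a friend of the helper stands on the next position, and swap. This proves the claim for helpers. To move $u$ one step, bring $h_u$ to the next position and swap. When $u$ has arrived, send $h_u$ back. The same works for $v$.

Now move $u$ to a position of $U$, then $v$ to $u'$, and then $u$ to $v'$. Finally, rearrange $S$ to restore $\rho$.
\end{proof}

Let $U^*$ consist of $U$ and all positions that cannot be reached from $R$ by a path in $X-U$. Then $|U^*|\le1.35s$.

\begin{lemma}\label{lem:spread}
Any two placements that extend $\rho$ and agree on $U^*$ lie in the same component of $\FS(X,Y)$.
\end{lemma}
\begin{proof}
Call a set $R_1\supseteq R$ of positions outside $U$ \emph{free} if any two placements that extend $\rho$ and agree outside $R_1$ lie in the same component. Lemma~\ref{lem:exchange} shows that $R$ is free. It suffices to prove that if $R_1$ is free and $y'\notin U\cup R_1$ has a neighbor $z'\in R_1$, then $R_1\cup\{y'\}$ is free.

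Fix $\tau$ extending $\rho$, and let $P=\tau(R_1\cup\{y'\})$. The set $P$ omits only $S$ and at most $0.4s$ other people, so $Y[P]$ has minimum degree at least $0.5s$ by (T3). If $Y[P]$ were disconnected, it would split into two parts with no edge between them, of sizes at least $0.5s$ and $0.9s$. This contradicts (T1), so $Y[P]$ is connected.

Sort the placements that agree with $\tau$ outside $R_1\cup\{y'\}$ into classes according to the person $a\in P$ at $y'$. Each class lies in one component, because $R_1$ is free. If $a,b\in P$ are friends, then a swap along $y'z'$ joins their classes. Hence all classes lie in one component.
\end{proof}

\begin{proposition}\label{prop:giant}
If $(X,Y)$ is typical and $X$ is connected, then all lit placements lie in one component of $\FS(X,Y)$.
\end{proposition}
\begin{proof}
Let $\sigma_1,\sigma_2$ extend engines on hubs $U_1,U_2$. We connect them through a third engine.

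By (T1), $X$ has a dominating set of size at most $1.35s$. In a connected graph, a dominating set with several components has two components at distance at most $3$. Joining such components repeatedly gives a connected dominating set $D$ with $|D|\le4.05s$. By (T2), there is a hub $U_3$ disjoint from $D\cup U_1^*\cup U_2^*$. The graph $X-U_3$ is connected because it contains $D$, so $U_3^*=U_3$. By (T4), there is an engine $\rho_3$ on $U_3$ that uses nobody from $\sigma_1(U_1^*)\cup\sigma_2(U_2^*)$.

For $i=1,2$, choose a placement $\tau_i$ that extends $\rho_3$ and agrees with $\sigma_i$ on $U_i^*$. Lemma~\ref{lem:spread} connects $\sigma_1$ to $\tau_1$, then $\tau_1$ to $\tau_2$, and then $\tau_2$ to $\sigma_2$.
\end{proof}

\section{Ignition}\label{sec:ignition}
In this section $X\sim\G_{n,m}$ and $Y\sim\G_{n,M}$ are independent and $(m,M)$ is near-critical. A packing is never lit. We show that few other placements fail to be lit.

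\begin{proposition}\label{prop:lit}
There is a sequence $\xi=n^{1+o(1)}e^{-\lambda}$ such that the probability that some placement is neither lit nor a packing is at most $2\mu(e^{\xi}-1)+o(1)$.
\end{proposition}
\begin{proof}
Fix a placement and use it to identify people with positions. Then $Y$ is a uniform graph with $M$ edges on $V(X)$. Let $F=E(X)\cap E(Y)$ and $J=\lceil n\log^2n\rceil=o(M)$. Since $mq=O(n\log n)$,
\[
\PP(|F|\ge J)\le(emq/J)^J=o(1/n!).
\]
So it suffices to count unlit placements with $1\le|F|\le J$.

\smallskip
\emph{Step 1: passing to a product measure.} Condition on $X$, and put
\[
\kappa=\frac M{N-m-M}=O(q),\qquad \tilde q=\frac{M-J}{N-m}=(1+o(1))q .
\]
For $F_0\subseteq E(X)$ with $|F_0|=j\le J$, we have
\[
\PP(F=F_0)=\binom{N-m}{M-j}\Big/\binom NM\le f\kappa^j .
\]
Let $Y^\circ$ contain each non-edge of $X$ independently with probability $\tilde q$. Let $\psi(F_0)$ be the probability that the placement is unlit when the friendship graph is $F_0\cup Y^\circ$. Given $F=F_0$, the set $E(Y)\setminus E(X)$ is a uniform set of $M-j\ge M-J$ non-edges of $X$. Being unlit is a decreasing event, so Lemma~\ref{lem:transfer} gives
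\begin{equation}\label{eq:step1}
\PP(\text{unlit and }1\le|F|\le J\mid X)\le2f\sum_{\varnothing\ne F_0\subseteq E(X)}\kappa^{|F_0|}\psi(F_0).
\end{equation}

\smallskip
\emph{Step 2: separating the people.} Let $\nu$ be the product measure on friendship graphs in which edges of $X$ have probability $\kappa/(1+\kappa)$ and all other pairs have probability $\tilde q$. Let $E_c$ be the event that $c$ is not lit. It depends only on the pairs containing $c$, so each pair affects at most two of these events.

For $A\subseteq N_X(c)$, let $\phi(c,A)$ be the probability that $c$ is not lit when the friends of $c$ are $A\cup W$, where $W$ contains each vertex outside $N_X[c]$ independently with probability $\tilde q$. Since $\phi(c,\varnothing)=1$,
\[
(1+\kappa)^{d_X(c)}\nu(E_c)=1+\delta_c,\qquad\text{where }\ \delta_c=\sum_{\varnothing\ne A\subseteq N_X(c)}\kappa^{|A|}\phi(c,A).
\]
Theorem~\ref{thm:finner} and the identity $m=\frac12\sum_cd_X(c)$ now give
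\[
\sum_{F_0\subseteq E(X)}\kappa^{|F_0|}\psi(F_0)=(1+\kappa)^m\,\nu\Bigl(\bigcap_cE_c\Bigr)\le\prod_c(1+\delta_c)^{1/2}.
\]
The term $F_0=\varnothing$ equals $1$. So the right side of \eqref{eq:step1} is at most $2f(\exp(\sum_c\delta_c)-1)$. The numbers $\delta_c$ depend only on $X$, and not on the placement. It remains to show that $\sum_c\delta_c\le n^{1+o(1)}e^{-\lambda}$ with high probability.

\smallskip
\emph{Step 3: one person.} With high probability $\Delta(X)\le10np$. Fix $c$, condition on a neighborhood $N_X(c)$ of size at most $10np$, and fix a nonempty $A\subseteq N_X(c)$. We estimate the expectation of $\phi(c,A)$ over $X-c$.

With probability $1-n^{-\omega(1)}$ we have $|W|=(1+o(1))nq$. Condition on such a set $W$. The graph $X-c$ is uniform with at least $m-10np$ edges, and the event that $c$ is not lit is decreasing in $X-c$. At the cost of a factor $2$, we may therefore take $X-c\sim\G(n-1,\tilde p)$ with $\tilde p=(1+o(1))p$.

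Expose $X[W]$. By \eqref{eq:hole}, it has no $t$-hole with probability $1-n^{-\omega(1)}$. In that case Lemma~\ref{lem:sturdy} gives a connected set $U_1\subseteq W$ with $|W\setminus U_1|<t$. Applied to a subset of $W$ of size $\lfloor0.95s\rfloor$, the same lemma gives a hub, which must meet $U_1$. So $c$ is lit if $X$ has any edge between $A$ and $U_1$. These pairs have not been exposed, and hence
\[
\EE[\phi(c,A)\mid N_X(c)]\le2e^{-(1-o(1))\lambda|A|}+n^{-\omega(1)},
\]
uniformly in $N_X(c)$ and $A$. Summing over $A$ and using $np\kappa=O(\log n)$, we obtain
\[
\EE[\delta_c\mid N_X(c)]\le2\Bigl(\bigl(1+\kappa e^{-(1-o(1))\lambda}\bigr)^{10np}-1\Bigr)+(1+\kappa)^{10np}n^{-\omega(1)}\le n^{o(1)}e^{-\lambda}.
\]
Markov's inequality gives the required bound on $\sum_c\delta_c$. A union bound over the $n!$ placements finishes the proof.
\end{proof}

For the hitting time theorem we also need packings to be separated from one another.

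\begin{lemma}\label{lem:twins}
The expected number of pairs of packings that differ by a transposition is at most $\mu n^2e^{-(2-o(1))\lambda}$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and positions $x',y'$. Let $D$ be the number of other positions adjacent to exactly one of them. For both $\sigma$ and $\sigma\circ(x'\,y')$ to be packings, $Y$ must avoid $m+D$ specified pairs. By \eqref{eq:f}, this has probability at most $f(1-q)^D$ given $X$.

The variable $D$ depends on $L=2(n-2)=o(N)$ pairs. The probability of any outcome on these pairs in $\G_{n,m}$ is at most its probability in $\G(n,p)$ multiplied by
\[
\frac{\max_i\PP(\Bin(N-L,p)=i)}{\PP(\Bin(N,p)=m)}=1+o(1).
\]
Therefore $\EE(1-q)^D\le2(1-2p(1-p)q)^{n-2}=e^{-(2-o(1))\lambda}$. Now sum over $\sigma,x',y'$.
\end{proof}

\section{Packing}\label{sec:packing}
Let $Z$ be the number of packings of independent graphs $X\sim\G_{n,m}$ and $Y\sim\G_{n,M}$. Recall the numbers $g_k$ from Theorem~\ref{thm:wright}, and set $g_{-1}=0$.

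\subsection{An exact second moment}
\begin{lemma}\label{lem:trace}
Suppose that $m\le M$ and $m+M\le N$, and let $\theta_k=\dfrac{(m)_k(M)_k}{(N-m)_k(N-M)_k}$. Then
\[
\frac{\EE Z^2}{\mu^2}=\sum_{k=0}^m\theta_k(g_k-g_{k-1})\qquad\text{and}\qquad\frac1f=\sum_{k=0}^m\theta_k\left(\binom Nk-\binom N{k-1}\right).
\]
\end{lemma}
\begin{proof}
Let $\Omega_j$ be the set of graphs on $[n]$ with $j$ edges, viewed as $j$-subsets of an $N$-set. We use the classical decomposition of functions on $j$-subsets (see \cite{Fil,Sag}). For $j\le N/2$ we have $\mathbb R^{\Omega_j}=V_0\oplus\dots\oplus V_j$, where $V_k$ is spanned by the functions
\[
h(G)=\prod_{i=1}^k\bigl(\mathbf 1_{a_i\in G}-\mathbf 1_{b_i\in G}\bigr),\qquad a_1,b_1,\dots,a_k,b_k\text{ distinct edges of }K_n .
\]
As an $S_N$-module, $V_k$ is the Specht module of shape $(N-k,k)$, whatever the value of $j$. Its dimension is $\binom Nk-\binom N{k-1}$. The vertex permutations form a subgroup $S_n\le S_N$, whose fixed space in $\mathbb R^{\Omega_j}$ has dimension $g_j$. So its fixed space in $V_k$ has dimension $g_k-g_{k-1}$.

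Consider the following Markov chain on $\Omega_m$. From $G$, choose a uniform $H\in\Omega_M$ disjoint from $G$, and then a uniform $G_1\in\Omega_m$ disjoint from $H$. Let $Q$ be its transition matrix. If $G$ contains both or neither of some $a_i,b_i$, then $h(G)=0=\EE[h(H)\mid G]$. Otherwise $h(H)\ne0$ exactly when $H$ contains the $k$ edges among the $a_i,b_i$ that are missing from $G$, and then $h(H)=(-1)^kh(G)$. Thus in all cases
\[
\EE[h(H)\mid G]=(-1)^k\frac{(M)_k}{(N-m)_k}\,h(G).
\]
The same computation applies to the second half of the step, so $Q$ acts on $V_k$ as the scalar $\theta_k$.

Since $\binom{N-m}M=f\binom NM$ and $\binom{N-M}m=f\binom Nm$, we also have
\[
Q(G,G_1)=\frac{\PP(Y\text{ is disjoint from }G\cup G_1)}{f^2\binom Nm}.
\]
Hence $\operatorname{tr}Q=1/f$, which is the second identity. Let $\Pi$ be the operator that averages over $S_n$. Then
\[
\EE Z^2=n!\sum_{\pi\in S_n}\PP(Y\text{ is disjoint from }X\cup\pi X)=n!\,f^2\sum_{\pi\in S_n}\sum_{G\in\Omega_m}Q(G,\pi G)=\mu^2\operatorname{tr}(Q\Pi).
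\]
As $\Pi$ preserves each $V_k$ and projects it onto its fixed space, the first identity follows.
\end{proof}

\subsection{Densities below $q_1$}
\begin{proposition}\label{prop:pack}
Fix $\varepsilon>0$. If $m\le M\le(q_1-\varepsilon)N$ and $\mu\to\infty$, then $Z>0$ with high probability.
\end{proposition}
\begin{proof}
While $\mu>n$, increase $m$ by one if $m<M$, and increase $M$ by one otherwise. This only makes packing harder. As long as $\mu\ge1$, the bound $f\le e^{-m^2/N}$ forces $m=o(N)$. So the hypothesis on $M$ is preserved, and each step divides $\mu$ by at most $10$. We may therefore assume that $\mu\to\infty$ and $\mu\le n$. Then $m\,\ell(q)=(1+o(1))n\log n$ by \eqref{eq:mu}.

By Lemma~\ref{lem:trace} and Chebyshev's inequality, $\PP(Z=0)\le\sum_{k=1}^m\theta_kg_k$. The function $\ell(x)/x$ is increasing and equals $2$ at $q_1$. So we can fix $\beta>1$ such that
\begin{equation}\label{eq:beta}
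2x\ge\beta\,\ell(x)\qquad\text{for }0\le x\le q_1-\varepsilon/2 .
\end{equation}
Let $k_0=\frac{1+\beta}4n\log n$. For $k_0<k\le m$, Theorem~\ref{thm:wright} applies uniformly, and $\binom N{k-1}=o\bigl(\binom Nk\bigr)$. The second identity of Lemma~\ref{lem:trace} then gives
\[
\sum_{k_0<k\le m}\theta_kg_k\le\frac2{n!\,f}=\frac2\mu=o(1).
\]

For $k\le k_0$, we count graphs by a maximal spanning forest. Up to isolated vertices there are at most $8^r$ unlabeled forests with $r$ edges, since such a forest is determined by a Dyck path of length $2r$ and a composition of $r$. At most $\binom{r+1}2\le y_r^2N$ pairs lie within its components, where $y_r=(r+1)/n$. Thus, for $k\ge1$,
\[
g_k\le\sum_{r=1}^{\min\{k,n-1\}}8^r\,\frac{(y_r^2N)^{k-r}}{(k-r)!}.
\]
Also $\theta_k\le\alpha^k(m)_k/N^k$, where
\[
\alpha=\frac M{N-M-m}\cdot\frac N{N-2m}=(1+o(1))\frac q{1-q}.
\]
Writing $k=r+j$, we find
\begin{equation}\label{eq:low}
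\sum_{1\le k\le k_0}\theta_kg_k\le\sum_{r=1}^{n-1}(8\alpha p)^r\,\Sigma_r,\qquad\text{where }\ \Sigma_r=\sum_{0\le j\le k_0}\binom mj(\alpha y_r^2)^j .
\end{equation}
Here $8\alpha p=n^{-1+o(1)}$. It suffices to show that $\Sigma_r\le n^{(1-\Omega(1))r}$ uniformly in $r$.

Put $\hat q=\alpha/(1+\alpha)=(1+o(1))q$, so that $m\log(1+\alpha)=m\,\ell(\hat q)=(1+o(1))n\log n$. By \eqref{eq:beta}, $m\hat q\ge(\beta/2-o(1))n\log n$, which exceeds $k_0$ by a constant factor. A Chernoff bound gives a constant $\eta\in(0,1/3)$ with
\[
\Sigma_r\le(1+\alpha)^m\,\PP(\Bin(m,\hat q)\le k_0)\le n^{(1-3\eta)n}.
\]
For $r\ge(1-2\eta)n$, this is at most $n^{(1-\eta)r}$.

For smaller $r$, observe that the derivative of $\log\log(1+\alpha y^2)$ with respect to $\log y$ is $2x/\ell(x)$, where $x=\alpha y^2/(1+\alpha y^2)$. For $0<y\le1$ we have $x\le\hat q$, so this derivative is at least $\beta$. Hence $\log(1+\alpha y^2)\le y^\beta\log(1+\alpha)$, and
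\[
\log\Sigma_r\le m\log(1+\alpha y_r^2)\le(1+o(1))(r+1)\,y_r^{\beta-1}\log n .
\]
This is $o(r\log n)$ for $r\le\sqrt n$. It is at most $(1+o(1))(1-2\eta)^{\beta-1}r\log n$ for $\sqrt n<r<(1-2\eta)n$. Therefore \eqref{eq:low} is $o(1)$.
\end{proof}

\subsection{All densities}
\begin{proof}[Proof of Theorem~\ref{thm:pack}]
Assume $\varepsilon<1$. For the second assertion, decrease $p$ until $np\,\ell(q)=(2+\varepsilon)\log n$ and condition on the numbers of edges. With high probability they are $(1+o(1))Np$ and $(1+o(1))Nq$, and then $\mu\to0$ by \eqref{eq:mu}.

For the first assertion, increase $p$, and increase $q$ along with it if they meet, until $np\,\ell(q)=(2-\varepsilon)\log n$. Suppose that $q\le3/4$. Condition on the numbers of edges $m,M$, and replace $M$ by $\max\{m,M\}$. Then $\mu\to\infty$, and Proposition~\ref{prop:pack} applies.

Suppose instead that $3/4<q\le1-\delta$, so that $d=np=\Theta(\log n)$. With high probability $X$ has at least $n$ edges and $\Delta(X)\le\log^2n$. We claim that for fixed $\eta>0$, with high probability every set of $v$ vertices spans at most $(1+\eta)vd/2$ edges. The number of edges in a given $v$-set is binomial with mean at most $(v/n)vd/2$. For $v\ge n/10$, a Chernoff bound gives failure probability $e^{-\Omega(n\log n)}$, which allows a union bound. For $v<n/10$, the expected number of sets that fail is at most
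\[
(en/v)^v(ev/n)^{vd/2}\le\bigl(e^2(e/10)^{d/2-1}\bigr)^v,
\]
and these bounds sum to $o(1)$. This proves the claim. For $3\le v\le d/2$ we have $\binom v2/(v-2)\le d/2$, and for $v>d/2$ we have $v/(v-2)=1+o(1)$. Hence $\gamma(X)\le(1+2\eta)d/2$. For small $\eta$,
\[
n(1-q)^{\gamma(X)}\ge n^{1-(1+2\eta)(1-\varepsilon/2)}=n^{\Omega(1)}.
\]
By Theorem~\ref{thm:riordan}, the complement of $Y$ contains a copy of $X$ with high probability.
\end{proof}

\section{Endgame}
\subsection{The sharp threshold}
\begin{lemma}\label{lem:super}
Let $X\sim\G_{n,m}$ and $Y\sim\G_{n,M}$ be independent, where $(m,M)$ is near-critical and $np\,\ell(q)\ge(2+\eta)\log n$ for a fixed $\eta>0$. With high probability, $\FS(X^+,Y)$ is connected for every connected graph $X^+\supseteq X$ on $[n]$.
\end{lemma}
\begin{proof}
By \eqref{eq:mu} we have $\mu=e^{-\Omega(n\log n)}$, so with high probability there is no packing. By \eqref{eq:range} we have $\xi\le n^{1/4}$, so Proposition~\ref{prop:lit} shows that with high probability every placement is lit. By Lemma~\ref{lem:typical}, $(X,Y)$ is typical with high probability. Both properties pass to $(X^+,Y)$, and Proposition~\ref{prop:giant} applies.
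\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\varepsilon\le0.1$. First let $p\le(1-\varepsilon)p^*(q)$. If $q\ge q_2$, then $X$ is disconnected with high probability, and so is $\FS(X,Y)$. If $q<q_2$, then Theorem~\ref{thm:pack} gives an isolated vertex.

Now let $p\ge(1+\varepsilon)p^*(q)$. Replace $q$ by $\min\{q,0.89\}$, which does not change $p^*(q)$, and replace $p$ by $(1+\varepsilon)p^*(q)$. We still have $p\le q$, and
\[
(2+2\varepsilon)\log n\le np\,\ell(q)\le2.5\log n,\qquad np\ge(1+\varepsilon)\log n .
\]
Condition on the numbers of edges $m,M$, and replace $m$ by $\min\{m,M\}$. With high probability the resulting pair satisfies the hypotheses of Lemma~\ref{lem:super} and $X$ is connected. Connectivity of $\FS(X,Y)$ is increasing in both graphs, so the theorem follows.
\end{proof}

\subsection{Hitting times}
\begin{lemma}\label{lem:critical}
Let $X\sim\G_{n,m}$ and $Y\sim\G_{n,M}$ be independent, where $m\le M\le(q_1-\varepsilon)N$ and $\frac1{10}\log n\le\mu\le\log n$. With high probability, both of the following hold.
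\begin{enumerate}
\item[(i)] $\FS(X,Y)$ has an isolated vertex.
\item[(ii)] For all graphs $X^+\supseteq X$ and $Y^+\supseteq Y$ on $[n]$, the graph $\FS(X^+,Y^+)$ is connected if it has no isolated vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Proposition~\ref{prop:pack}. As in its proof, $np\,\ell(q)=(2+o(1))\log n$. So $(m,M)$ is near-critical, and \eqref{eq:beta} gives $\lambda\ge(\beta-o(1))\log n$ with $\beta>1$ fixed. In particular $X$ is connected with high probability, since $np\ge\lambda$. Moreover $\xi\le n^{-\Omega(1)}$.

By Lemma~\ref{lem:typical} and Propositions~\ref{prop:giant} and~\ref{prop:lit}, with high probability all placements other than packings lie in one component $\mathcal K$ of $\FS(X,Y)$. By Lemma~\ref{lem:twins}, with high probability no two packings of $X$ and $Y$ differ by a transposition. If $\FS(X^+,Y^+)$ has no isolated vertex, then each packing of $X$ and $Y$ has a neighbor in $\FS(X^+,Y^+)$. This neighbor is not a packing of $X$ and $Y$, so it lies in $\mathcal K$. This proves (ii).
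\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
For (a), let $m_0$ be the least $m$ with $\mu(m,m)\le\log n$. Then $m_0=o(N)$, and $\mu(m_0,m_0)\ge\frac1{10}\log n$ by \eqref{eq:f}. Apply Lemma~\ref{lem:critical} to $(X_{m_0},Y_{m_0})$. Part (i) covers all $m\le m_0$, and part (ii) covers all $m\ge m_0$.

For (b), if $\mu(M,M)>\log n$, then by Proposition~\ref{prop:pack} there is with high probability an isolated vertex for all $m\le M$. Otherwise let $m_0$ be the least $m$ with $\mu(m,M)\le\log n$, and argue as in (a).

For (c), let $M_0=\min\{M,\lfloor0.9N\rfloor\}$. There is a fixed $\eta\in(0,1/2)$ with $2+2\eta\le\ell(M_0/N)\le2.31$. Let $m_0=\lfloor\frac12(1-\eta/3)n\log n\rfloor$. With high probability $X_{m_0}$ is disconnected. The pair $(m_0,M_0)$ satisfies the hypotheses of Lemma~\ref{lem:super}. So with high probability $\FS(X_m,Y_{M_0})$ is connected whenever $X_m$ is connected, and then so is $\FS(X_m,Y_M)$. The converse always holds.
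\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:window}]
Condition on the numbers of edges $m,M$. By symmetry, Proposition~\ref{prop:pack}, and Theorem~\ref{thm:hit}(b), the graph $\FS(X,Y)$ is disconnected with high probability if $\mu\to\infty$, and connected with high probability if $\mu\to0$. Write
\[
m=Np_c+\sqrt{Np_c}\,(x/\sqrt2+\zeta_1),\qquad M=Np_c+\sqrt{Np_c}\,(x/\sqrt2+\zeta_2).
\]
Then $\zeta_1,\zeta_2$ are independent and asymptotically standard normal. For bounded $\zeta_1,\zeta_2$, expanding \eqref{eq:f} gives
\begin{align*}
\log\mu&=\log n!-\frac{mM}N-\frac{mM(m+M)}{2N^2}+O(\log^2n)\\
&=-p_c\sqrt{Np_c}\,\bigl(\sqrt2\,x+\zeta_1+\zeta_2+o(1)\bigr),
\end{align*}
where we used $p_c\sqrt{Np_c}\ge n^{1/4}$. Hence the probability of connectivity is
\[
\PP(\zeta_1+\zeta_2>-\sqrt2\,x)+o(1)=\Phi(x)+o(1).\qedhere
\]
\end{proof}

\end{document}
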